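# Exact black holes with Yukawa potential in ghost-free massive bigravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black holes with a Yukawa potential have been modelled by inserting the potential into Einstein's equations as an effective source. Here we obtain them as vacuum solutions of ghost-free bigravity, where the potential is produced by a graviton of Compton length λ. For every ghost-free interaction and every cosmological constant with $0\le\Lambda\lambda^2<1/2$, we prove that a branch of regular hairy black holes leaves the Schwarzschild–de Sitter family at exactly one mass and continues globally. The bound $1/2$ is sharp for this bifurcation. For $\Lambda=0$ this settles a question on which numerical studies disagreed. For $\Lambda>0$ the solutions are regular at both horizons and appear to be new. In the flat case the critical horizon radius lies between $4\lambda/\sqrt{21}$ and $8\lambda/9$, and we derive the asymptotic Yukawa law. To first order in its amplitude α, the relative change of the shadow radius is $\Gamma\alpha$, where $\Gamma>0.15$ is independent of all couplings. The eikonal ratio of damping to frequency also changes at first order, so the effect cannot be absorbed in the mass.

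## 1. Introduction

The standard cosmological model relies on dark matter and dark energy, both of which have been seen only through gravity. This keeps open the possibility that gravity itself is modified. One of the simplest modifications is a massive graviton, which adds a Yukawa term to the Newtonian potential,

$$\Phi=-\frac Mr\left(1+\alpha e^{-r/\lambda}\right).\tag{1}$$

Shadows and ringdown signals make black holes a natural place to look for such a term. Araújo Filho, Jusufi, Cuadros-Melgar and Leon [1], extending [2], used the Laplacian of Φ as an energy density in Einstein's equations. Apart from a Planck-scale regulator, they found

$$-g_{tt}=g^{rr}=1-\frac{2M}r-\frac{2M\alpha(r+\lambda)e^{-r/\lambda}}{r\lambda}-\frac{\Lambda r^2}3 .\tag{2}$$

For $\lambda\gg M$ they concluded that α mainly rescales the mass and leaves only minute changes in the shadow and the quasinormal modes (QNMs). Charged, Gauss–Bonnet and nonlocal variants followed [3–5]. In these constructions the Yukawa profile enters through a matter source and its amplitude is free. No massive graviton appears in the field equations, and $g_{tt}$ in Eq. (2) does not reproduce Eq. (1). The link with de Rham–Gabadadze–Tolley (dRGT) gravity [6] noted in [1] concerns only the expansion for $r\ll\lambda$.

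Whether a massive graviton really gives a black hole a Yukawa potential has been disputed. In ghost-free bigravity [7], Volkov [8] found no asymptotically flat hairy solution, and all his deformations of Schwarzschild–de Sitter were singular. Brito, Cardoso and Pani [9] then found flat solutions numerically, starting from the threshold of the Gregory–Laflamme instability [12–14]. Torsello, Kocic and Mörtsell [10] concluded that only the solutions of general relativity have flat or de Sitter asymptotics. Gervalle and Volkov [11] supported the flat solutions of [9] with more careful numerics.

We know of no existence proof in this theory, and of no regular hairy de Sitter solution. The closest rigorous results we know are the linear instability theorem of [16] and the computer-assisted construction of one black hole in Einstein–Weyl gravity [17], a theory whose massive graviton is a ghost.

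Our goal is to prove existence for all ghost-free couplings, including a cosmological constant, and to derive the signatures of the resulting black holes. The reduction to three first-order equations is due to [8], and the idea of starting from the static mode is due to [9]. The bifurcation arguments follow the pattern of [18]. No numerical computation is used.

In § 2 we reduce the field equations and state the result. In § 3 we construct the inner and outer solutions, in § 4 we locate the critical mass, and in § 5 we match the solutions. Temperature and energy conditions are treated in § 6, shadows in § 7 and eikonal QNMs in § 8. We conclude in § 9.

## 2. Black hole solution with Yukawa potential

### 2.1. Field equations

The action is [7]

$$S=\int \mathrm d^4x\left[\frac{\sqrt{-g}\,R(g)}{2\kappa_1}+\frac{\sqrt{-f}\,R(f)}{2\kappa_2}-\sqrt{-g}\sum_{n=0}^4\beta_n\,e_n\!\left(\sqrt{g^{-1}f}\right)\right],\tag{3}$$

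where $e_n$ are the elementary symmetric polynomials, $\kappa_1,\kappa_2>0$ and $\kappa_1+\kappa_2=1$. Matter couples to $g$. Freezing $f$ gives the dRGT action. We take

$$g=-Q^2\mathrm dt^2+\mathrm ds^2+r^2\mathrm d\Omega^2,\qquad f=-a^2Q^2\mathrm dt^2+b^2\mathrm ds^2+c^2r^2\mathrm d\Omega^2,$$

and define $D_n=\beta_n+\beta_{n+1}c$ and $P_n=D_n+cD_{n+1}$, so that $\mathrm dP_n/\mathrm dc=2D_{n+1}$.

We assume that $f=g$ is a vacuum with cosmological constant Λ and Fierz–Pauli mass $1/\lambda$. In units $\lambda=1$ this means

$$P_1=1,\qquad \kappa_1(P_0+P_1)=\kappa_2(P_1+P_2)=\Lambda\qquad\text{at } c=1.\tag{4}$$

The couplings are otherwise arbitrary. We take $\Lambda\ge0$ and impose the Higuchi bound $\sigma:=\lambda^{-2}-2\Lambda/3>0$.

A dot denotes $\mathrm d/\mathrm ds$ and a prime $\mathrm d/\mathrm dr$. Let $F=\dot r^2$, $H=\dot r/r$ and $K=\dot Q/Q$, and define $y$ and $\tilde K$ by

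$$\dot c=(by-c)H,\qquad \mathcal B:=\dot a-b\tilde K+aK=0.\tag{5}$$

For $x=a$ or $x=b$ put

$$J_x=\frac{1-F}{2r^2}-\frac{\kappa_1}2(P_0+xP_1),\qquad \tilde J_x=xW-\frac{\kappa_2P_1}{2c},\qquad W=\frac1{2c}\left(\frac{1-y^2F}{r^2}-\kappa_2P_2\right).$$

Also put $L=D_1+aD_2$, $\Xi=D_0+(a+b)D_1+abD_2$ and $\tilde\Xi=D_1+(a+b)D_2+abD_3$. The $tt$, $rr$ and $\theta\theta$ equations of the two metrics [8, 11] become

$$\ddot r=rJ_b,\qquad (y\dot r)^{\displaystyle\cdot}=r\tilde J_b,\tag{6}$$

$$KH=J_a,\qquad y\tilde KH=\tilde J_a,\tag{7}$$

$$\Theta:=\dot K+K^2+J_a+J_b+\kappa_1\Xi=0,\qquad \tilde\Theta:=c(\dot{\tilde K}+K\tilde K)+a\tilde J_b+b\tilde J_a+\kappa_2\tilde\Xi=0.\tag{8}$$

### 2.2. Reduction to a first-order system

Assume only Eq. (6) and the first of Eqs. (5), and regard Eq. (7) as the definition of $K$ and $\tilde K$. Differentiating Eq. (7) gives

$$H\Theta=-\tfrac{\kappa_1}2(P_1\mathcal B+b\,\mathcal C),\qquad yH\tilde\Theta=cW\mathcal B+\tfrac{\kappa_2}2\,\mathcal C,\tag{9}$$

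where $\mathcal C=P_1(\tilde K-K)+2L(y-1)H$. Equivalently,

$$H\mathcal C=P_1(\tilde J_a/y-J_a)+2L(y-1)H^2.\tag{10}$$

Differentiating $\mathcal C$ and using Eq. (9), we get

$$\dot{\mathcal C}+K\mathcal C=\mathcal E+\frac{\mathcal S}H\,\mathcal B+\frac{P_1}{2H}\left(\kappa_1b+\frac{\kappa_2}{cy}\right)\mathcal C.\tag{11}$$

Here $\mathcal S=\partial_a(H\mathcal C)=P_1(W/y+\kappa_1P_1/2)+2D_2(y-1)H^2$, and

$$\begin{aligned}\mathcal E={}&P_1\Big[J_a+J_b+\kappa_1\Xi-\frac{a\tilde J_b+b\tilde J_a+\kappa_2\tilde\Xi}c\Big]+2L\big[\tilde J_b-J_b-(y-1)H^2\big]\\&+2(y-1)\Big[D_1J_a+\frac{bD_2\tilde J_a}y\Big]+2(by-c)\Big[D_2\Big(\frac{\tilde J_a}y-J_a\Big)+(\beta_2+a\beta_3)(y-1)H^2\Big].\end{aligned}\tag{12}$$

By Eqs. (9) and (11), wherever $H\mathcal S\neq0$ the remaining equations $\mathcal B=\Theta=\tilde\Theta=0$ are equivalent to $\mathcal C=\mathcal E=0$.

Equation (10) is affine in $a$, and Eq. (12) is affine in $b$. Let $\mathcal D=\partial_b\mathcal E$. Where $\mathcal S\mathcal D\ne0$, these two equations determine $a$ and $b$ as rational functions of $(r^{-2},F/r^2,c,y)$. The field equations are then equivalent to

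$$F'=2rJ_b,\qquad rc'=by-c,\qquad Fy'=rZ,\qquad Z:=\tilde J_b-yJ_b,\tag{13}$$

together with the quadrature

$$Q^2=Fe^{2\zeta},\qquad \zeta'=\frac{\kappa_1rP_1(b-a)}{2F}.\tag{14}$$

### 2.3. Linearized equations

The Kottler (Schwarzschild–de Sitter) solution has $a=b=c=y=1$ and $Q^2=F=1-2M/r-\Lambda r^2/3$. With $\psi=2M/r^3$, it has $\mathcal S=(\sigma+\psi)/2>0$ and $\mathcal D=3\sigma/2>0$.

Write $a=1+\hat a$, and similarly for $b,c,y$. Put $\chi=\hat c-\hat a$, $\eta=\hat a+2\hat c$ and $\delta=-H\hat y$. To first order,

$$2(\tilde J_x-J_x)=2H\delta+\psi(\hat x-\hat c)+\sigma(\hat x+2\hat c).$$

Hence $\mathcal C=0$ becomes

$$\sigma\eta=\psi\chi+2(H-K)\delta,\tag{15}$$

and then $\mathcal E=\frac32\sigma(\hat a+\hat b+2\hat c)$, so that $\hat b=-\eta$. Equations (5) and (6) give

$$\begin{aligned}\dot\chi&=\tfrac43(K-H)\eta-\tfrac13(H+2K)\chi-3\delta,\\ \dot\eta&=\tfrac23(K-H)\chi-\tfrac43(K+2H)\eta,\\ (Qr\delta)^{\displaystyle\cdot}&=\tfrac13Qr(2\psi-\sigma)(\chi+\eta).\end{aligned}\tag{16}$$

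With η eliminated by Eq. (15), this is a $2\times2$ system for $\xi=(\chi,\delta)$ that is regular between the horizons. It contains neither $\kappa_1$ nor the free $\beta_n$.

### 2.4. Statement of the result

We call a solution of Eq. (13) *admissible* if it has the following properties.

- It is analytic on $[r_h,r_c]$ when $\Lambda>0$, or on $[r_h,\infty)$ when $\Lambda=0$.
- $F$ is positive in the interior and has simple zeros at the finite endpoints.
- $a,b,c,y,P_1,\mathcal S,\mathcal D$ are positive throughout.
- When $\Lambda=0$, the mass function $m=r(1-F)/2$ has a limit $M$, and $w=(c-1,(y-1)/r)$ is $O(e^{-r/2})$.

Two solutions are close if their horizon radii and horizon values are close. For $\Lambda=0$ we also require closeness of $M$, and of $e^{r/2}w$ in the supremum norm. Let $\mathfrak A$ be the resulting space. A solution is *hairy* if $f$ is not a constant multiple of $g$.

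**Theorem.** *Take any couplings obeying Eq. (4), with $0\le\Lambda\lambda^2<3/2$.*

*(i) If $\Lambda\lambda^2<1/2$, exactly one Kottler black hole with $f=g$, of mass $M_*$, is a limit of hairy admissible solutions. Near it they form one analytic curve, parametrized by $\varepsilon=c(r_h)-1$ of either sign. If $\Lambda\lambda^2\ge1/2$, there is no such black hole. For $\Lambda=0$,*

$$4/\sqrt{21}<2M_*/\lambda<8/9 .\tag{17}$$

*(ii) For small $\varepsilon\neq0$, both metrics are analytic for all $r\ge r_h$, horizons included. For $\Lambda>0$ they are asymptotically de Sitter. For $\Lambda=0$, as $r\to\infty$,*

$$\begin{aligned}-g_{tt}&=1-\frac{2M}r\Big[1+\alpha\,(\lambda/r)^{M/\lambda}e^{-r/\lambda}\,(1+o(1))\Big],\\ g^{rr}&=1-\frac{2M}r-\frac{M\alpha}\lambda\,(\lambda/r)^{M/\lambda}e^{-r/\lambda}\,(1+o(1)),\end{aligned}\tag{18}$$

*where $\alpha\neq0$ has the sign opposite to ε.*

*(iii) Each half of the curve lies in a connected set of hairy admissible solutions that leaves every compact subset of $\mathfrak A$. The only alternative, possible only for $\Lambda>0$, is that this set reaches a Kottler solution $f=c^2g$ of another vacuum, with $c\ne1$.*

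*(iv) For $\Lambda=0$ and small ε, there is exactly one photon sphere. The shadow radius $R_{\rm SH}$, orbital frequency $\Omega_c$ and Lyapunov exponent $\tilde\lambda$ satisfy*

$$\frac{R_{\rm SH}}{3\sqrt3M}=1+\Gamma\alpha+o(\alpha),\qquad \frac{\tilde\lambda}{\Omega_c}=1+\frac{9M_*^2}{2\lambda^2}\,\Gamma\alpha+o(\alpha).\tag{19}$$

*The constant Γ is independent of the couplings. It obeys $\Gamma>0.15$ and $9M_*^2\Gamma/(2\lambda^2)>0.13$.*

We begin the proof at the two ends of the radial interval.

## 3. Inner and outer solutions

### 3.1. Inner solution

At $F=0$ the condition $H\mathcal C=0$ reads $\tilde J_a=yJ_a$. Consequently,

$$Z=(b-a)\,y\mathcal S/P_1,\qquad \partial_ya=P_1J_a/(y\mathcal S).$$

Regularity at a simple zero of $F$ requires $Z=0$. Thus $a=b$ there, and $J:=J_a=J_b\neq0$.

At $F=0$, the last three terms of Eq. (12) reduce to

$$2(D_1+aD_2)(\tilde J_b-J_b)+2(D_1+bD_2)(\tilde J_a-J_a).\tag{20}$$

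The resulting $\mathcal E$ does not contain $y$ and is symmetric in $a$ and $b$. At $a=b$ it follows that $\partial_yb=-\partial_ya$, and therefore $\partial_yZ=-2J$. The regular horizon data thus form an analytic surface with local coordinates $(r_h,c_h)$.

Using $F$ as the independent variable, Eq. (13) becomes

$$F\frac{\mathrm dr}{\mathrm dF}=\frac F{2rJ_b},\qquad F\frac{\mathrm dc}{\mathrm dF}=\frac{F(by-c)}{2r^2J_b},\qquad F\frac{\mathrm dy}{\mathrm dF}=\frac Z{2J_b}.$$

We apply the Briot–Bouquet theorem [19]. An analytic system $F\,\mathrm dX/\mathrm dF=G(F,X)$ with $G(0,X_0)=0$ has a unique analytic solution through $X_0$, analytic in parameters, if $\partial_XG(0,X_0)$ has no positive integer eigenvalue. Here the eigenvalues are $0,0,-1$. We obtain an analytic two-parameter family of inner solutions.

Since $(b-a)/F$ is analytic, so is ζ. In the coordinate $u=t\pm\int e^{-\zeta}\mathrm dr/F$,

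$$g=g_2+r^2\mathrm d\Omega^2,\qquad f=a^2g_2+\frac{b^2-a^2}F\,\mathrm dr^2+c^2r^2\mathrm d\Omega^2,\qquad g_2=-e^{2\zeta}F\,\mathrm du^2\pm2e^\zeta \mathrm du\,\mathrm dr .$$

Both metrics are therefore analytic across the horizon.

### 3.2. Outer solution for Λ > 0

The same argument, now with $J<0$, gives a two-parameter family at the cosmological horizon $r_c$. It also continues the solutions to $r>r_c$.

In that region Eq. (13) is an autonomous system in $\ln r$ for $(r^{-2},F/r^2,c,y)$. The Kottler solution tends to the equilibrium $(0,-\Lambda/3,1,1)$. There the linearized equations for $c$ and $y$ are

$$r\hat c'=\hat y-\hat c,\qquad r\hat y'=-2\hat y-(3\sigma/\Lambda)\hat c .$$

The four eigenvalues are $-2$, $-3$ and the roots of $z^2+3z+3/\Lambda=0$. All have negative real part. Solutions close to Kottler therefore exist for all $r>r_c$ and approach this equilibrium as a power of $r$. By Eq. (14), ζ converges, so both metrics are asymptotically de Sitter.

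### 3.3. Outer solution for Λ = 0

Near $(1/r,m,c,y)=(0,M,1,1)$ the functions $a$ and $b$ are analytic, because $\mathcal S=1/2$ and $\mathcal D=3/2$ there. Let $n=m-M$. Define ξ from $(c-1,y-1)$ by the linear relations of § 2.3, evaluated on Schwarzschild with mass $M$. At large $r$, $|\xi|$ and $|w|$ are comparable.

For some fixed $p$, Eq. (13) takes the form

$$n'=\tfrac{\kappa_1}2r^2(P_0+bP_1)=O(r^p|\xi|),\qquad \xi'=A\xi+\mathcal N,\qquad \mathcal N=O\big(r^p|\xi|(|\xi|+|n|)\big).$$

By Eqs. (15) and (16),

$$A=\Big(1+\frac Mr\Big)A_\infty-\frac1r\begin{pmatrix}1/3&0\\0&5/3\end{pmatrix}+O(r^{-2}),\qquad A_\infty=-\begin{pmatrix}0&3\\1/3&0\end{pmatrix}.\tag{21}$$

Let $\Pi_\pm$ be the projectors onto the eigenvalues $\pm1$ of $A_\infty$. Put $\xi_-=(1,1/3)$ and $G=(A-A_\infty)\xi+\mathcal N$. The solutions on $[r_0,\infty)$ with $\xi=O(e^{-r/2})$ and $n\to0$ are exactly the fixed points of

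$$n=-\int_r^\infty n'\,\mathrm d\bar r,\qquad \xi=\varepsilon_+e^{r_0-r}\xi_-+\int_{r_0}^re^{\bar r-r}\Pi_-G\,\mathrm d\bar r-\int_r^\infty e^{r-\bar r}\Pi_+G\,\mathrm d\bar r .$$

Use the norm $\sup e^{r/2}|\xi|+\sup e^{r/4}|n|$. On any given ball, this analytic map has Lipschitz constant $O(r_0^{-1}+r_0^pe^{-r_0/4})$. For large $r_0$ it is a contraction. Hence, near any admissible solution, the decaying solutions form an analytic family with parameters $(M,\varepsilon_+)$.

Along such a solution, $\mathcal N$ equals an exponentially small matrix times ξ. We can then use Levinson's theorem [20]. If a system matrix is a constant with distinct real eigenvalues, plus a $1/r$ term, plus an integrable term, then there is a basis of solutions asymptotic to the eigenvectors times the exponentials of the integrated eigenvalues.

The eigenvalues of $A$ are $\pm(1+M/r)-1/r+O(r^{-2})$. Therefore

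$$\chi\simeq C\,r^{-1-M}e^{-r},\qquad \delta\simeq\chi/3,\qquad \eta\simeq 2\chi/(3r),\tag{22}$$

where $\simeq$ means that the ratio tends to one. The constant $C$ is nonzero unless $\xi\equiv0$.

Now $P_0+bP_1\simeq2\chi/3$, so $n\simeq-\kappa_1r^2\chi/3$. Next we use

$$(\ln Q)'=\frac1F\Big[\frac m{r^2}-\frac{\kappa_1r}2(P_0+aP_1)\Big],\qquad P_0+aP_1\simeq\eta .$$

This differs from its Schwarzschild value by $-\frac23\kappa_1\chi\,(1+o(1))$. With $Q(\infty)=1$ we find

$$Q^2-(1-2M/r)\simeq\tfrac43\kappa_1\chi,\qquad F-(1-2M/r)\simeq\tfrac23\kappa_1r\chi .$$

This is Eq. (18), with $M\alpha=-\frac23\kappa_1C$. In particular, no admissible hairy solution with $\Lambda=0$ has $g_{tt}g_{rr}=-1$, so the metric (2) is not one of them.

Next we determine when the two families meet at linear order.

## 4. Static perturbations and the critical mass

### 4.1. Absence of nodes

In this section we treat $M$, σ and Λ as independent, which amounts to letting λ vary. Subscripts $-$ and $+$ label the solutions of Eq. (16) that are regular at the inner and the outer end. By § 3 they depend analytically on $M$ and σ, and on Λ when $\Lambda>0$.

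At a horizon $\hat a=\hat b$, that is, $\chi=2\eta$. Together with Eq. (22), this lets us normalize both solutions so that $\chi,\eta>0$ near their own end. Define

$$h=\frac{r-2M}{r^3},\qquad \varpi=H(K-H)=\frac{3M-r}{r^3},\qquad k=\frac{\varpi}{H^2}=\frac{rH'}H,$$

and note that $H^2=h-\Lambda/3$. For $r\ne3M$, eliminating δ gives

$$r\eta'=\tfrac23k\chi-\big(\tfrac43k+4\big)\eta,\qquad r\chi'=\Big(\tfrac43k+\frac{3\sigma}{2\varpi}\Big)\eta-\Big(1+\tfrac23k+\frac{3\psi}{2\varpi}\Big)\chi .\tag{23}$$

Both off-diagonal coefficients have the sign of ϖ. Hence χ and η stay positive as we integrate from either end towards $3M$.

The quantity $H^{4/3}r^4\eta$ has derivative $\frac23H^{4/3}r^3k\chi$, so it grows in the same direction. Thus $\eta_\pm(3M)>0$. By Eq. (15), also $\chi_\pm(3M)=\sigma\eta_\pm/\psi>0$.

The function $v=\chi/\eta-2$ vanishes at horizons and obeys

$$rv'=\frac3{2\varpi}\big[\sigma-2h(2+v)\big]-\frac23k\,v(3+v).\tag{24}$$

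Both $v_\pm$ equal $\sigma/\psi-2$ at $3M$. Define

$$\Delta=v_+'(3M)-v_-'(3M).$$

Equation (15) can be written as $v+2=\sigma/\psi+2\varpi\delta/(H\psi\eta)$, and $\varpi'(3M)<0$. So Δ is a positive multiple of $\rho_--\rho_+$, where $\rho_\pm=(\delta_\pm/\chi_\pm)(3M)$. A static mode regular at both ends exists exactly when $\Delta=0$.

### 4.2. Existence and simplicity of the zero

We establish four properties of Δ.

**(a) Dependence on σ.** For two values of σ on the same background, Eqs. (15) and (16) give

$$\big[Qr^2(\chi_1\delta_2-\chi_2\delta_1)\big]^{\displaystyle\cdot}=\tfrac13(\sigma_1-\sigma_2)\,Qr^2(\chi_1\chi_2+2\eta_1\eta_2).$$

Integrate from either end to $3M$ and let $\sigma_2\to\sigma_1$. This yields $\partial_\sigma\rho_-<0<\partial_\sigma\rho_+$. Hence Δ has at most one zero in σ, and $\partial_\sigma\Delta<0$ there.

**(b) Small σ.** Let $\sigma_0=4/(27M^2)=4\max h$, and suppose $\sigma\ge\sigma_0$. At a zero of $v$ with $r\neq3M$, Eq. (24) gives $rv'=3(\sigma-4h)/(2\varpi)$, which has the sign of ϖ. At a horizon the same formula holds with $2rv'$ on the left. At flat infinity, $v\to+\infty$ by Eq. (22).

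It follows that $v_\pm>0$ on their open intervals. For $\sigma=\sigma_0$ both vanish at $3M$, so $\Delta\ge0$. By (a), $\Delta>0$ for $\sigma<\sigma_0$.

**(c) Large σ.** If $\sigma\ge2\psi(r_h)$, the last of Eqs. (16) shows that $Qr\delta_\pm$ decreases. Each of them vanishes at its own end. Thus $\rho_-<0<\rho_+$, and $\Delta<0$.

**(d) Dependence on Λ.** Fix $M$ and $\sigma\ge\sigma_0$, and take $0<\Lambda_1<\Lambda_2$. The static region for $\Lambda_2$ lies inside that for $\Lambda_1$, and at its horizons $v_1>0=v_2$. In Eq. (24), Λ enters only through $k$, and $|k_1|<|k_2|$ for $r\ne3M$.

At a point $r\ne3M$ where $v_1=v_2$, the derivative $(v_1-v_2)'$ would therefore have the sign of ϖ. This excludes a first crossing as we move from either horizon towards $3M$. So $v_1\ge v_2$ on both sides, with equality at $3M$. Hence $\Delta_1\ge\Delta_2$, that is, $\partial_\Lambda\Delta\le0$.

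Now fix Λ and $\sigma=1-2\Lambda/3$, and vary $M$ in $0<M<1/(3\sqrt\Lambda)$. By (b), a zero requires $M\ge M_0:=\sqrt{4/(27\sigma)}$. This value lies in the allowed range exactly when $\sigma>4\Lambda/3$, that is, when $\Lambda<1/2$.

In that case $\Delta(M_0)\ge0$. At the upper end of the range $2\psi(r_h)\to4\Lambda/3<\sigma$, so $\Delta<0$ by (c). A zero therefore exists.

By scaling, $M\Delta$ depends only on $\sigma M^2$ and $\Lambda M^2$. At any zero, (a) and (d) give

$$M\partial_M\Delta=2\sigma\,\partial_\sigma\Delta+2\Lambda\,\partial_\Lambda\Delta<0,\tag{25}$$

where the last term is absent for $\Lambda=0$. The zero $M_*$ is thus unique and simple. Its mode has $\chi,\eta>0$ everywhere.

### 4.3. Bounds for Λ = 0

In this subsection we use units $r_h=1$, so that $\sigma=(2M_*/\lambda)^2$. Put $\nu=27\sigma/4-4$, which is nonnegative by (b).

The function $\bar v=\nu(r-1)$ agrees with $v$ at $r=3/2$. Hence $z=(v-\bar v)/(3-2r)$ is regular, and it is bounded at infinity. Substituting in Eq. (24) gives

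$$rz'+\big[\tfrac23k(3+v+\bar v)-2\big]z=\tfrac19\big[16-14\nu+(4-3\nu)(1+\nu)(r-1)\big].$$

The integrating factor is positive and vanishes at $r=1$. It decays exponentially at infinity, since $k\to-1$ and $v$ grows linearly. The right-hand side must therefore change sign on $(1,\infty)$.

That side is positive for $0\le\nu\le8/7$ and negative for $\nu\ge4/3$. Hence $8/7<\nu<4/3$, or $16/21<\sigma<64/81$. This is Eq. (17). It agrees with the numerical threshold $0.876$ of [9, 14].

We now pass from the static mode to exact solutions.

## 5. Matching of the solutions

### 5.1. The local branch

Fix a Kottler solution and match the two families at its photon sphere. The inner parameters are $r_h$ and $\varepsilon=c_h-1$. The outer parameters are a Kottler mass $M_+$ and an amplitude $\varepsilon_+$. When $\varepsilon=\varepsilon_+=0$, both families reduce to Kottler solutions.

At the background, $\partial F/\partial M_+\ne0$ and $\partial c/\partial M_+=0$, while $\partial c/\partial\varepsilon_+\propto\chi_++\eta_+\neq0$. So the matching conditions for $F$ and $c$ determine $(M_+,\varepsilon_+)$ analytically.

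The remaining mismatch in $y$ vanishes at $\varepsilon=0$. It therefore equals $\varepsilon\,\mathcal G(r_h,\varepsilon)$, with $\mathcal G$ analytic. The function $\mathcal G(r_h,0)$ is a nonvanishing multiple of the Wronskian of the two linear solutions, and hence of Δ.

If $\Delta\neq0$, every nearby admissible solution has $\varepsilon=0$ and is Kottler. At $M_*$, Eq. (25) gives $\partial_{r_h}\mathcal G\ne0$, so the equation $\mathcal G=0$ has a unique analytic solution $r_h(\varepsilon)$.

For small ε the inequalities of § 2.4 persist. Moreover $c_h-a_h=2\varepsilon+O(\varepsilon^2)$, so these solutions are hairy. This proves part (i).

For $\Lambda=0$, the function $\xi/\varepsilon$ solves a linear system that is continuous in ε and has a uniformly integrable remainder. Hence $C/\varepsilon$ tends to the constant $C_0>0$ of the static mode, normalized by $\hat c(r_h)=1$. Thus

$$\alpha=-\frac{2\kappa_1C_0}{3M_*}\,\varepsilon+o(\varepsilon).\tag{26}$$

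Together with § 3, this proves part (ii).

### 5.2. Global continuation

We first show that $c_h=a_h$ forces a proportional solution. If $a=b=c$ at the horizon, the first bracket in Eq. (12) vanishes, and Eq. (20) gives $\mathcal E=4P_1(\tilde J-J)$. Hence $\tilde J=J$, which implies $y=1$ and

$$\kappa_1(P_0+cP_1)=\kappa_2(P_1+cP_2)/c .$$

These are the horizon data of a Kottler solution with $f=c^2g$. By uniqueness, the solution is that one. For $\Lambda=0$, the condition at infinity forces $c=1$.

Next, near any point of $\mathfrak A$, the inner and outer families define analytic surfaces in the space $(F,c,y)$ at an intermediate radius. They are immersed, because a variation that vanishes at one radius vanishes identically. So $\mathfrak A$ is locally the zero set of one analytic function of $(r_h,c_h)$.

The points where this function vanishes identically form an open and closed subset of $\mathfrak A$. This subset does not contain the critical solution. Every point in the component of the critical solution therefore has a neighbourhood made of finitely many arcs issuing from it. The number of arcs is even, as it is for any real analytic plane curve [21].

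Let $\mathfrak C$ be the component of $\{c_h>a_h\}$ that contains the half-curve $\varepsilon>0$. Suppose its closure is compact and contains no solution $f=c^2g$ with $c\ne1$. By part (i), its only boundary point is then the critical solution, which it meets along one arc.

The closure would thus be a finite graph with exactly one vertex of odd degree, which is impossible. The half-curve $\varepsilon<0$ is treated in the same way. This proves part (iii).

From now on we take $\Lambda=0$ and study the signatures of the hair.

## 6. Temperature and energy conditions

At first order, the sources in the two Einstein equations are opposite, up to the factors $\kappa_1$ and $\kappa_2$. Hence $\kappa_2g+\kappa_1f$ solves the linearized vacuum equations, and by Birkhoff's theorem it is Schwarzschild. Its mass is the ADM mass $M$ of $g$, since $f-g$ decays exponentially. Marking its quantities with a bar, we have, up to $O(\varepsilon^2)$,

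$$Q=\bar Q(1-\kappa_1\varepsilon\hat a),\qquad \mathrm ds=(1-\kappa_1\varepsilon\hat b)\,\mathrm d\bar s,\qquad r=\bar r(1-\kappa_1\varepsilon\hat c).\tag{27}$$

At the horizon $\hat a=\hat b$ and $\hat c=1$. The horizon radius and the Hawking temperature $T=\dot Q/2\pi$ are therefore

$$r_h=2M(1-\kappa_1\varepsilon)+O(\varepsilon^2),\qquad T=\frac1{8\pi M}+O(\varepsilon^2).$$

Regarded as a fluid, the hair satisfies

$$8\pi(\rho+p_\parallel)=\kappa_1P_1(b-a),\qquad 8\pi(\rho+p_\perp)=\kappa_1(D_1+bD_2)(c-a).$$

To first order these equal $\frac23\kappa_1\varepsilon\eta v$ and $\kappa_1\varepsilon\chi$. Since $\eta,v,\chi>0$ outside the horizon, the null energy condition holds at this order for $\alpha<0$ and fails for $\alpha>0$. The same sign rule was found for the effective fluid of [1].

The temperature does not see the hair at first order. We show next that the shadow does.

## 7. Photon spheres and shadows

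Photon spheres are the zeros of $r^2(J_a-H^2)$. For Schwarzschild this function is $3M/r-1$. The hair changes it by $O(\varepsilon)$, uniformly on $[r_h,\infty)$ and in $C^1$ on compact sets. So for small ε there is exactly one photon sphere.

The shadow radius is the value of $r/Q$ there. Since $r/Q$ is stationary at that point, Eqs. (26) and (27) give

$$\frac{R_{\rm SH}}{3\sqrt3M}=1-\kappa_1\varepsilon\chi(3M_*)+O(\varepsilon^2)=1+\Gamma\alpha+o(\alpha),\qquad \Gamma=\frac{3M_*\chi(3M_*)}{2C_0}.\tag{28}$$

The constant Γ is determined by Eq. (16) alone, so it is independent of the couplings.

To bound Γ, we return to units $r_h=1$ and put $\mu=\sqrt\sigma=2M_*/\lambda<1$. The function $\phi=r^4\eta$ satisfies $r\phi'/\phi=\frac23kv$. Equation (24) then becomes

$$\mathcal L\phi:=\phi''-\Big[\frac4r+\frac1{(r-1)(r-3/2)}\Big]\phi'-\Big[\frac{\mu^2r}{r-1}-\frac4{r^2}\Big]\phi=0 .$$

Let $\chi_{\rm as}$ be the asymptotic form of χ in Eq. (22). Then $\phi\simeq\bar\phi$, where

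$$\bar\phi=\frac{2r^3\chi_{\rm as}}{3\mu}\propto r^{2-\mu/2}e^{-\mu r}.$$

Direct substitution gives

$$\frac{\mathcal L\bar\phi}{\bar\phi}=-\frac{(1-\mu/2)(2+\mu/2)}{r^2}+\frac{\mu(1-\mu)}{r(r-1)}-\frac{2(1-\mu)}{r(r-1)(r-3/2)}.$$

For $r>3/2$, the first term is below $-1/r^2$, the second is at most $3/(4r^2)$, and the third is negative. Hence $\mathcal L\bar\phi<0$.

It follows that $\bar\phi\phi'-\phi\bar\phi'$, multiplied by the positive integrating factor of $\mathcal L$, increases to zero at infinity. It is therefore negative, and $\phi/\bar\phi$ decreases to one. At $r=3/2$, Eq. (15) gives

$$\chi=\mu^2\phi/r>\tfrac32\mu\,\chi_{\rm as}.$$

Now set $x=3\mu/2=3M_*/\lambda$, which lies in $(1,4/3)$ by Eq. (17). Inserting the last inequality in Eq. (28), we obtain

$$\Gamma>\tfrac12\,x^{1-x/3}e^{-x}>\tfrac12\,(4/3)^{5/9}e^{-4/3}>0.154 .\tag{29}$$

A shadow measurement needs an independent mass. The ringdown provides a signature that does not.

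## 8. Eikonal quasinormal modes and shadow radius correspondence

For test fields, the eikonal frequencies are [22]

$$\omega\approx(l+\tfrac12)\Omega_c-i(n+\tfrac12)\tilde\lambda ,$$

where $\Omega_c=1/R_{\rm SH}$ and $\tilde\lambda^2=Q^2(\dot H-\dot K)$ at the photon sphere. There $K=H$ and $J_a=H^2$. Equations (6) and (8) then give

$$\dot H-\dot K=J_a+2J_b+\kappa_1\Xi=r^{-2}+\kappa_1(\Xi-P_0-bP_1).$$

This yields the exact relation

$$\Big(\frac{\tilde\lambda}{\Omega_c}\Big)^2=1-\kappa_1r^2(D_1+bD_2)(c-a).\tag{30}$$

To first order, its right-hand side is $1-9M_*^2\kappa_1\varepsilon\chi(3M_*)$. With Eq. (28), this gives the second formula in Eq. (19). Equations (17) and (29) bound its coefficient:

$$\frac{9M_*^2}{2\lambda^2}\,\Gamma>\frac67\times0.154>0.13 .$$

This completes the proof of the theorem. ∎

The ratio $\tilde\lambda/\Omega_c$ equals one for every Schwarzschild black hole. Its shift therefore cannot be removed by redefining the mass.

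## 9. Conclusion

We proved that black holes with a Yukawa potential exist as exact vacuum solutions of ghost-free bigravity, for every interaction obeying Eq. (4) with $0\le\Lambda\lambda^2<1/2$. In the flat case this confirms the numerical solutions of [9, 11] near their branching point and disproves the uniqueness claim of [10]. In the de Sitter case it gives regular hairy solutions of a kind not found in [8, 10].

These solutions differ from the effective metric (2) in three ways:

- Their $g_{tt}$ reproduces the potential (1), up to the long-range factor $(\lambda/r)^{M/\lambda}$.
- The amplitude α is not independent of the mass, because the solutions lie on a single curve.
- Weak hair changes the shadow and the eikonal ringdown at first order in α, with coefficients that do not depend on the couplings.

The theorem also covers the regime $M\ll\lambda$ considered in [1]. There the Schwarzschild solution has a neighbourhood in $\mathfrak A$ that contains no hair at all. Weak hair occurs only when $r_h$ is close to $0.88\lambda$.

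We did not determine the range of masses covered by the global branch, so strongly hairy solutions with $M\ll\lambda$ are neither established nor excluded. We also did not study dynamical stability. It has been examined numerically for $\Lambda=0$ [11], and in de Sitter space for the Kottler background [14, 15]. For the hairy de Sitter solutions it remains open.
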